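\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\Q_{p}}
\newcommand{\Zp}{\Z_{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sD}{\mathscr{D}}

\numberwithin{equation}{section}
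\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\title{Finite-slope $p$-adic $L$-functions for $\mathrm{GL}_{3}$ via modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dimitrakopoulou and Rockwood have attached a $p$-adic $L$-function to every regular small slope $P_{1}$-refinement of a regular algebraic cuspidal automorphic representation of $\GL_{3}(\A_{\Q})$. We give a shorter proof of their theorem, modelled on the modular symbol construction for $\GL_{2}$. It needs no Hecke eigenclass and no norm relation, and the growth estimate comes down to the binomial theorem. The regularity hypothesis turns out to be unnecessary.
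\end{abstract}

\section{Introduction}

Fix a prime $p$ and a regular algebraic cuspidal automorphic representation (RACAR) $\Pi$ of $\GL_{3}(\A_{\Q})$, with weight $(a,0,-a)$ and central character $\omega_{\Pi}$. According to conjectures of Coates--Perrin-Riou \cite{CPR} and Panchishkin \cite{Pan}, the critical values of $L(\Pi\times\eta,s)$ should vary $p$-adically as $\eta$ runs over the Dirichlet characters of $p$-power conductor. Loeffler--Williams \cite{LW} proved this for $\Pi$ nearly ordinary at $p$, and Dimitrakopoulou--Rockwood \cite{DR} recently extended their construction to small slope.

This paper gives a simpler proof of the result of \cite{DR}. Let $P_{1}$ and $P_{2}$ be the standard parabolic subgroups with Levi factors $\GL_{1}\times\GL_{2}$ and $\GL_{2}\times\GL_{1}$. A \emph{$P_{i}$-refinement} is an irreducible subrepresentation $\sigma_{p}\times\sigma_{p}'$ of the normalised Jacquet module $J_{P_{i}}(\Pi_{p})$. As in \cite{DR}, we twist $\Pi$ by a Dirichlet character so that the $\GL_{1}$-factor of the refinement is unramified. Put $\alpha_{p}=\omega_{\sigma_{p}}(p)$, which is $\sigma_{p}(p)$ when $i=1$. The \emph{slope} $h=v_{p}(p^{a+1}\alpha_{p})$ is non-negative \cite[\S 2]{LW}, and is called \emph{small} if $h<a+1$. We prove the following.

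\begin{theoremA}
Suppose that $\tilde{\Pi}=(\Pi,\alpha_{p})$ is a $P_{1}$-refinement of slope $h<a+1$. There exists a unique distribution $L_{p}^{-}(\tilde{\Pi})$ on $\Zp^{\times}$ of growth $\mathcal{O}(\log_{p}^{h})$ with the following property. For $0\leq j\leq a$ and $\eta$ a Dirichlet character of $p$-power conductor,
\[
\int_{\Zp^{\times}}\eta^{-1}(x)x^{-j}\,dL_{p}^{-}(\tilde{\Pi})(x)=e_{\infty}(\Pi_{\infty}\times\eta_{\infty},-j)\,e_{p}(\Pi_{p}\times\eta_{p},-j)\,\frac{L^{(p)}(\Pi\times\eta,-j)}{\Omega_{\Pi}^{-}}
\]
when $(-1)^{j}=\omega_{\Pi}\eta(-1)$, and the integral is zero otherwise. For $h=0$ this distribution is the measure of \cite{LW}.
\end{theoremA}

\begin{remark}
The modified Euler factors and the period are recalled in Section \ref{sec:factors}. The product $e_{p}L^{(p)}$ is an entire function of $s$, and it is this function that is evaluated at $-j$, so a pole of $e_{p}$ causes no difficulty. In \cite{DR} the refinement is also assumed to be regular, which we do not require.
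\end{remark}

The functional equation then gives the companion statement, made precise in Proposition \ref{prop:plus}.

\begin{theoremB}
Each $P_{2}$-refinement $\tilde{\Pi}$ of slope $h<a+1$ gives rise to a distribution $L_{p}^{+}(\tilde{\Pi})$ of growth $\mathcal{O}(\log_{p}^{h})$ which interpolates the critical values $L(\Pi\times\eta^{-1},j+1)$ for $0\leq j\leq a$.
\end{theoremB}

\subsection{Outline of the construction}

Mahnkopf \cite{Mah98,Mah00} expressed the critical values as cup products of a cuspidal class for $\GL_{3}$ with an Eisenstein class for $\GL_{2}$. Loeffler--Williams saw that the denominators can be controlled by using Be\u{\i}linson's Eisenstein classes and a theorem of Kings. We keep both ideas. In \cite{LW,DR} the Eisenstein classes are pushed forward to a tower of locally symmetric spaces for $\GL_{3}$, and the distribution relation comes from pairing a norm relation in this tower with a $U_{p}$-eigenclass. To bound the growth, Dimitrakopoulou--Rockwood adapt \cite{Roc}: they prove a congruence between branching vectors on the open orbit of a spherical pair, and carry it through Iwasawa cohomology and a system of twisting operators. Related congruences occur in \cite{LZ,Deo}.

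We instead imitate the construction for modular forms in \cite{MTT}. Our basic objects are integrals
\[
I_{n}^{j}(b)=\int_{\Gamma\backslash\GL_{2}^{+}(\R)}\varphi^{j}\left(\begin{psmallmatrix}g&\\&1\end{psmallmatrix}\begin{psmallmatrix}p^{n}&&b\\&1&\\&&1\end{psmallmatrix}_{p}\right)E^{j}(g)\,dg,
\]
where $\varphi^{j}\in\Pi$, the group $\Gamma\subset\SL_{2}(\Z)$ has level $Np^{t}$ for any large $t$, and $E^{j}$ is an Eisenstein series of weight $j+2$. Two facts about them suffice.

\begin{enumerate}
\item Their Fourier transforms in $b$ are $(p\alpha_{p})^{n}$ times the required $L$-values (Proposition \ref{prop:values}). This already implies the distribution relation, so $\varphi^{j}$ need not be a $U_{p}$-eigenvector. The refinement enters only through the factor $1-\alpha_{p}p^{-s}$ of the Euler polynomial, and one lemma supplies the test vectors at $p$ and at all the ramified primes.
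\item They satisfy the growth condition of Amice--V\'elu and Vi\v{s}ik (Proposition \ref{prop:growth}). Modulo $p^{t}$, the Eisenstein cocycle of weight $j+2$ is that of weight $2$ multiplied by a monomial, and the binomial theorem sums these monomials. Letting $t\to\infty$ with $n$ fixed disposes of both the error term and the smoothing factor.
\end{enumerate}

The binomial identity in question, Lemma \ref{lem:binomial}, is our counterpart of the congruence in \cite[\S 2.4]{DR}. It can be applied directly because twists by the determinant are trivial on $\Gamma$. Pairing with a Siegel unit whose level is large compared with the modulus is also a feature of the weight zero construction in \cite{BGW}. The use of the local functional equation in Lemma \ref{lem:test} follows \cite[\S 8]{LW}. The comparison with a symmetric square in Proposition \ref{prop:infty} is the argument of \cite[\S 9]{LW}, credited there to Skinner.

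Apart from standard facts about automorphic forms, the results we quote are Theorems \ref{thm:LW}, \ref{thm:JPSS}, \ref{thm:kings}, \ref{thm:AV} and \ref{thm:KS}. Each of them also underlies the proof in \cite{DR}, and no result of \cite{DR} is used.

\subsection{Structure of the paper}

Sections \ref{sec:groups}--\ref{sec:dist} contain the preliminaries on branching maps, test vectors, cohomology and distributions. The growth estimate is proved in Section \ref{sec:moments} and the relation to $L$-values in Section \ref{sec:RS}. Theorems A and B are deduced in Sections \ref{sec:padicL} and \ref{sec:duality}.

\subsection*{Notation}

We extend the chosen embedding $\bar{\Q}\hookrightarrow\bar{\Q}_{p}$ to an isomorphism $\C\cong\bar{\Q}_{p}$ and use it to identify the two fields. The $p$-adic absolute value on this field is $|\cdot|_{p}$. We write $\A$ for the ad\`eles of $\Q$ and $\ch_{X}$ for the characteristic function of $X$. Haar measures give $\Z_{\ell}$, $\Z_{\ell}^{\times}$ and $\GL_{2}(\Z_{\ell})$ volume $1$.

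\section{Algebraic groups and branching maps} \label{sec:groups}

\subsection{Algebraic groups}

Embed $\GL_{2}$ in $\GL_{3}$ by $\iota(g)=\diag(g,1)$, and let $w_{12},w_{23},w_{13}\in\GL_{3}(\Z)$ be the permutation matrices of the three transpositions. For $n\geq1$ and $b\in\Zp^{\times}$ put
\[
Q=\left\{\begin{pmatrix}*&*&*\\0&*&0\\0&0&1\end{pmatrix}\right\}\subset\GL_{3},\qquad u_{n,b}=\begin{pmatrix}p^{n}&0&b\\0&1&0\\0&0&1\end{pmatrix}\in Q(\Qp).
\]

\subsection{Branching maps}

Let $e_{1},e_{2},e_{3}$ be the standard column vectors and $e_{1}^{*},e_{2}^{*},e_{3}^{*}$ the dual basis. For a ring $R$, let $V_{R}$ be the part of bidegree $(a,a)$ in
\[
R[e_{1},e_{2},e_{3};e_{1}^{*},e_{2}^{*},e_{3}^{*}]/(e_{1}e_{1}^{*}+e_{2}e_{2}^{*}+e_{3}e_{3}^{*}).
\]
It is free on the monomials not divisible by $e_{1}e_{1}^{*}$, and $V_{\Q}$ is the irreducible representation of $\GL_{3}$ of highest weight $(a,0,-a)$; see \cite[\S 13.2]{FH}. Regard $\Sym^{j}R^{2}$ as the forms of degree $j$ in $e_{1},e_{2}$. For $0\leq j\leq a$ there is a $\GL_{2}$-equivariant injection
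\[
\br_{j}:\Sym^{j}R^{2}\to V_{R},\qquad F\mapsto F\cdot(-e_{3})^{a-j}(e_{3}^{*})^{a}.
\]

\begin{lemma} \label{lem:binomial}
Let $0\leq k\leq a$, and put $\beta_{m}=p^{n(a-k)}\binom{k}{m}(-b)^{k-m}$. Then
\[
\sum_{m=0}^{k}\beta_{m}\,\br_{a-m}(e_{1}^{a-m})\in u_{n,b}V_{\Zp}.
\]
\end{lemma}

\begin{proof}
The sum is $(-1)^{k}(p^{n}e_{1})^{a-k}(be_{1}+e_{3})^{k}(e_{3}^{*})^{a}$, which is the image of $(-1)^{k}e_{1}^{a-k}e_{3}^{k}(e_{3}^{*})^{a}$ under $u_{n,b}$.
\end{proof}

\section{Automorphic representations} \label{sec:auto}

\subsection{Characters}

Dirichlet characters $\chi$ are taken to be primitive. Let $\hat{\chi}=\prod_{v}\chi_{v}$ be the Hecke character with $\chi_{\ell}(\ell)=\chi(\ell)$ for unramified $\ell$. Then $\hat{\chi}=\chi^{-1}$ on $\hat{\Z}^{\times}$, and $\chi_{p}(p)=1$ if the conductor is a power of $p$. For $\chi$ of conductor $D$ put $G(\chi)=\sum_{x\bmod D}\chi(x)e^{2\pi ix/D}$. Let $\psi$ be the character of $\A/\Q$ with $\psi_{\infty}(x)=e^{-2\pi ix}$, so that $\psi_{p}(p^{-m})=e^{2\pi i/p^{m}}$. Whittaker models $\cW(-)$ are formed with respect to $\psi$.

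\subsection{Refinements and interpolation factors} \label{sec:factors}

\begin{lemma} \label{lem:root}
A number $\alpha_{p}\in\C^{\times}$ comes from a $P_{1}$-refinement with $\sigma_{p}$ unramified if and only if $1-\alpha_{p}p^{-s}$ divides $L(\Pi_{p},s)^{-1}$ in $\C[p^{-s}]$.
\end{lemma}

\begin{proof}
Being generic, $\Pi_{p}$ is irreducibly induced from essentially square-integrable representations \cite[Theorem 9.7]{Zel}. Each of these is either a supercuspidal representation of $\GL_{2}$ or $\GL_{3}$, or a twisted Steinberg representation $\mathrm{St}_{m}\otimes\chi$ with $1\leq m\leq3$. To each factor of the second kind attach the character $\sigma=\chi|\cdot|^{(m-1)/2}$. Then $L(\Pi_{p},s)=\prod_{\sigma}L(\sigma,s)$ by \cite[\S\S 8--9]{JPSS}. By the geometric lemma \cite[2.12]{BZ}, the same $\sigma$ are the characters through which $\GL_{1}$ acts on the irreducible subquotients of $J_{P_{1}}(\Pi_{p})$. As $\GL_{1}$ is central in the Levi factor, each of them also occurs on an irreducible subrepresentation.
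\end{proof}

Until Section \ref{sec:duality} we fix such an $\alpha_{p}$. The letter $\eta$ always denotes a Dirichlet character of $p$-power conductor, and $0\leq j\leq a$. The factors in Theorem A are given by the explicit formulae of \cite[\S\S 3.2, 3.4]{DR}:
\begin{align}
e_{\infty}(\Pi_{\infty}\times\eta_{\infty},-j)&=e_{\infty}(-j)=2(2\pi i)^{j-a-1}\Gamma(a+1-j),\notag\\
e_{p}(\Pi_{p}\times\eta_{p},s)&=\begin{cases}G(\eta^{-1})\,(p^{1-s}\alpha_{p})^{-m}&\text{if $\eta$ has conductor $p^{m}>1$},\\[2pt]
(1-\alpha_{p}^{-1}p^{s-1})/(1-\alpha_{p}p^{-s})&\text{if }\eta=1.\end{cases}\label{eq:ep}
\end{align}
The superscript in $L^{(p)}$ means that the Euler factor at $p$ is omitted. By Lemma \ref{lem:root}, the function $e_{p}(\Pi_{p}\times\eta_{p},s)L^{(p)}(\Pi\times\eta,s)$ is entire.

\begin{definition}
Call $(\eta,j)$ \emph{critical} if $(-1)^{j}=\omega_{\Pi}\eta(-1)$. Let $\cL(\eta,j)$ be the value of this entire function at $s=-j$ if $(\eta,j)$ is critical, and $0$ if not.
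\end{definition}

In this notation, Theorem A asks for a distribution $\mu$ such that
\begin{equation} \label{eq:goal}
\int_{\Zp^{\times}}\eta^{-1}(x)x^{-j}\,d\mu=e_{\infty}(-j)\,\cL(\eta,j)/\Omega_{\Pi}^{-}\qquad\text{for all $\eta$ and $j$.}
\end{equation}

\begin{theorem}[{Loeffler--Williams \cite[Theorems A and B]{LW}}] \label{thm:LW}
There is a period $\Omega_{\Pi}^{-}\in\C^{\times}$ for which the right-hand side of \eqref{eq:goal} is always algebraic. If $h=0$, there is a bounded measure satisfying \eqref{eq:goal}.
\end{theorem}

We use this period throughout. In constructing our distribution, the second assertion is needed only for one symmetric square at the prime $11$, in order to identify the archimedean constants.

\subsection{Test vectors} \label{sec:test}

Let $S$ be a finite set of primes containing $p$, at least one other prime, and every prime at which $\Pi$ ramifies. Fix a Dirichlet character $\xi$ with $\xi(-1)=\omega_{\Pi}(-1)$ whose conductor is a high power of $\prod_{\ell\in S}\ell$. For $\ell\in S$ the $L$-factors of $\Pi_{\ell}\times\xi_{\ell}$ and its dual are then $1$. Hence its $\gamma$-factor is the $\varepsilon$-factor $\varepsilon_{\ell}(s')=\varepsilon(\Pi_{\ell}\times\xi_{\ell},\psi,s')$, which has no zeros or poles.

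For $\ell\in S$, $W\in\cW(\Pi_{\ell})$ and $y\in\Q_{\ell}^{\times}$, put
\[
\cK_{W}(y,s')=\int_{\Q_{\ell}^{\times}}\int_{\Q_{\ell}}W\begin{pmatrix}0&z&0\\y&x&0\\0&0&1\end{pmatrix}\xi_{\ell}(z)|z|^{s'-1}\,dx\,d^{\times}z.
\]
Multiplying matrices and changing variables gives
\begin{equation} \label{eq:Kq}
\cK_{qW}(y,s')=\psi(by)\,\xi_{\ell}(z_{0})^{-1}|z_{0}|^{-s'}\,\cK_{W}(yy_{0},s')\qquad\text{for }q=\begin{psmallmatrix}y_{0}&x_{0}&b\\0&z_{0}&0\\0&0&1\end{psmallmatrix}\in Q(\Q_{\ell}).
\end{equation}

\begin{theorem}[{Jacquet--Piatetski-Shapiro--Shalika \cite[Theorem 2.7]{JPSS}}] \label{thm:JPSS}
\leavevmode
\begin{enumerate}
\item As $W$ varies, $\int_{\Q_{\ell}^{\times}}W(\diag(y,1,1))|y|^{s-1}d^{\times}y$ runs through $L(\Pi_{\ell},s)\,\C[\ell^{\pm s}]$.
\item The integral $\cK_{W}(y,s')$ converges absolutely in a right half-plane independent of $W$ and $y$, and as rational functions of $\ell^{-s'}$ we have
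\[
\varepsilon_{\ell}(s')\,\cK_{W}(y,s')=\int_{\Q_{\ell}^{\times}}W(\diag(y,1,z)w_{23})\,\xi_{\ell}(z)|z|^{s'}\,d^{\times}z.
\]
\end{enumerate}
\end{theorem}

Part (2) is the functional equation for $\GL_{3}\times\GL_{1}$, applied to $W'=w_{12}\diag(y,1,1)W$. Its dual side is usually written as the integral of $W'(w_{13}\diag(z^{-1},1,1)w_{23})\xi_{\ell}(z)^{-1}|z|^{-s'}$. We have used $w_{13}w_{23}w_{12}=w_{23}$ and inverted $z$.

Let $\kappa_{\ell}$ be the function on $\Q_{\ell}^{\times}/\Z_{\ell}^{\times}$, supported in $\Z_{\ell}$, such that
\[
\int_{\Q_{\ell}^{\times}}\kappa_{\ell}(y)|y|^{s-1}\,d^{\times}y=\begin{cases}L(\Pi_{\ell},s)&\text{if }\ell\neq p,\\(1-\alpha_{p}p^{-s})^{-1}&\text{if }\ell=p.\end{cases}
\]
Thus $\kappa_{p}(y)=|y|\sigma_{p}(y)\ch_{\Zp}(y)$.

\begin{lemma} \label{lem:test}
For each $\ell\in S$ there is a vector $W_{\ell}\in\cW(\Pi_{\ell})$ such that $\cK_{W_{\ell}}(y,s')=\varepsilon_{\ell}(s')^{-1}\kappa_{\ell}(y)$, and such that $qW_{\ell}=\xi_{\ell}(q_{22})^{-1}W_{\ell}$ for all $q\in Q(\Z_{\ell})$.
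\end{lemma}

\begin{proof}
By Theorem \ref{thm:JPSS}(1), together with Lemma \ref{lem:root} if $\ell=p$, some $W^{0}$ has the same Mellin transform as $\kappa_{\ell}$. After averaging over $\diag(\Z_{\ell}^{\times},1,1)$ we have $W^{0}(\diag(y,1,1))=\kappa_{\ell}(y)$. Take an open subgroup $T\subset\Z_{\ell}^{\times}\cap\ker\xi_{\ell}$ such that $\diag(1,1,T)$ fixes $W^{0}$, and a Schwartz function $\Psi$ with $\int\Psi(x)\psi(xz)\,dx=\vol(T)^{-1}\ch_{T}(z)$. Put
\[
W^{1}(g)=\int_{\Q_{\ell}}\Psi(x)\,W^{0}\left(g\,w_{23}\begin{psmallmatrix}1&&\\&1&x\\&&1\end{psmallmatrix}\right)dx.
\]
Then
\[
W^{1}(\diag(y,1,z)w_{23})=W^{0}(\diag(y,1,z))\int\Psi(x)\psi(x/z)\,dx=\kappa_{\ell}(y)\,\vol(T)^{-1}\ch_{T}(z),
\]
so $\cK_{W^{1}}=\varepsilon_{\ell}^{-1}\kappa_{\ell}$ by Theorem \ref{thm:JPSS}(2). Let $W_{\ell}$ be the average of $\xi_{\ell}(q_{22})\,qW^{1}$ over $q\in Q(\Z_{\ell})$. By \eqref{eq:Kq} this does not change $\cK$, since $\kappa_{\ell}$ is $\Z_{\ell}^{\times}$-invariant and supported in $\Z_{\ell}$.
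\end{proof}

From now on $W=\bigotimes_{\ell}W_{\ell}\in\cW(\Pi_{f})$, where for $\ell\notin S$ we take the spherical vector with $W_{\ell}(1)=1$.

\section{Locally symmetric spaces and Eisenstein classes} \label{sec:lss}

\subsection{The cuspidal class}

Choose $N\geq7$ prime to $p$ and $r\geq1$ such that the primes dividing $Np^{r}$ are those in $S$, the conductor of $\xi$ divides $Np^{r}$, and $W$ is fixed by the principal congruence subgroup of level $Np^{r}$. By Lemma \ref{lem:test}, $W$ is then fixed by
\[
\cU=\left\{g\in\GL_{3}(\hat{\Z}):g\equiv\begin{psmallmatrix}1&*&0\\0&1&0\\0&0&1\end{psmallmatrix}\bmod Np^{r}\right\}.
\]
A torsion element of $\GL_{3}(\Q)$ lying in a conjugate of $\cU$ has integer trace in $[-3,3]$ congruent to $3$ modulo $N$, so it is trivial. Therefore
\[
Y=\GL_{3}^{+}(\Q)\backslash\big(\GL_{3}(\A_{f})/\cU\times\GL_{3}^{+}(\R)/\SO_{3}\R_{>0}\big)
\]
is a manifold. The $\GL_{3}(\Q)$-module $V_{\C}=V_{\bar{\Q}_{p}}$ defines a local system $\mathscr{V}_{\C}$ on $Y$. The lattices $g_{p}V_{\Zp}$ over the points $(g_{f},g_{\infty})$ form a subsystem $\mathscr{V}_{\Zp}$ with $\mathscr{V}_{\Zp}\otimes_{\Zp}\C=\mathscr{V}_{\C}$.

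The representation $\Pi_{\infty}$ is determined by $a$ and $\omega_{\Pi}(-1)$, and $H^{2}(\mathfrak{gl}_{3},\SO_{3}\R_{>0};\cW(\Pi_{\infty})\otimes V_{\C}^{\vee})$ is a line; see \cite[\S 3]{Clo} and \cite[\S 2.3]{LW}. For each possible $\Pi_{\infty}$ we fix a cocycle $\zeta_{\infty}=\sum_{m}\delta_{m}\otimes W_{\infty,m}\otimes v_{m}^{*}$ spanning it, where the $\delta_{m}$ are left-invariant $2$-forms. If $\varphi_{m}\in\Pi$ has Whittaker function $W_{\infty,m}\otimes W$, then
\[
\phi=\sum_{m}\varphi_{m}(g)\,(g_{\infty}v_{m}^{*})\,\delta_{m}
\]
is a closed, rapidly decreasing $2$-form on $Y$ with values in $\mathscr{V}_{\C}^{\vee}$.

Let $\cH=\GL_{2}^{+}(\R)/\SO_{2}$, a contractible $3$-manifold, and fix an orientation of it. Suppose that $u\in\GL_{3}(\Qp)$, and that $\Gamma\subset\SL_{2}(\Z)$ is a congruence subgroup with $u^{-1}\iota(\Gamma)u\subset\cU$. Then $g\mapsto(u,\iota(g))$ defines a map $\iota_{u}:\Gamma\backslash\cH\to Y$, which is proper by Mahler's compactness criterion.

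\begin{lemma} \label{lem:symbol}
There are a finite extension $L/\Qp$ and a constant $C$, both independent of $u$ and $\Gamma$, with the following property. Let $\nu$ be a closed, $\Gamma$-equivariant, $V_{\C}$-valued $1$-form of moderate growth on $\cH$, whose class in $H^{1}(\Gamma,V_{\C})$ is represented by a cocycle with values in $uV_{\Zp}$. Then $\int_{\Gamma\backslash\cH}\iota_{u}^{*}\phi\wedge\nu$ lies in $L$ and has $p$-adic absolute value at most $C$.
\end{lemma}

\begin{proof}
Rapidly decreasing forms compute cohomology with compact supports \cite[\S 5]{Bor}. So $\phi$ differs from a compactly supported form by the differential of a rapidly decreasing form, and by Stokes' theorem the integral is the cup product $\iota_{u}^{*}[\phi]\cup[\nu]$, where $[\phi]\in H_{c}^{2}(Y,\mathscr{V}_{\C}^{\vee})$. Write $[\phi]$ as a finite sum $\sum\lambda_{m}\phi_{m}$ with $\lambda_{m}\in\bar{\Q}_{p}$ and $\phi_{m}\in H_{c}^{2}(Y,\mathscr{V}_{\Zp}^{\vee})$. The local system $\iota_{u}^{*}\mathscr{V}_{\Zp}$ is the one attached to the $\Gamma$-module $uV_{\Zp}$. Hence each $\iota_{u}^{*}\phi_{m}\cup[\nu]$ lies in $H_{c}^{3}(\Gamma\backslash\cH,\Zp)=\Zp$. Take $L$ to be generated by the $\lambda_{m}$, and $C=\max|\lambda_{m}|_{p}$.
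\end{proof}

\subsection{Eisenstein classes for $\GL_{2}$}

Put $\Phi_{\infty}^{j}(x,y)=d_{j}(x+iy)^{j+2}e^{-\pi(x^{2}+y^{2})}$, with a constant $d_{j}\in\C^{\times}$ to be chosen in a moment. For $M\geq4$, $c$ prime to $M$ and $g\in\GL_{2}^{+}(\R)$, set
\[
E_{M,c}^{j}(g)=(\det g)^{-j}\int_{0}^{\infty}\sum_{v\in(0,c)+M\Z^{2}}\Phi_{\infty}^{j}(\lambda vg)\,\lambda^{-j}\,\frac{d\lambda}{\lambda}.
\]
This converges by Poisson summation, as $\Phi_{\infty}^{j}$ and its Fourier transform vanish at $0$. It is the lift to $\GL_{2}^{+}(\R)$ of a holomorphic Eisenstein series of weight $j+2$ on $\Gamma_{1}(M)$. On the upper half-plane, with coordinate $\tau=x+iy$, we obtain the closed, $\Gamma_{1}(M)$-equivariant form
\[
\Eis_{M,c}^{j}=y^{-1}E_{M,c}^{j}\begin{psmallmatrix}y&x\\0&1\end{psmallmatrix}(\tau e_{1}+e_{2})^{j}\,d\tau.
\]
We pull it back to $\cH$ by $g\mapsto g\cdot i$. On $\GL_{2}^{+}(\R)$ it becomes $E_{M,c}^{j}(g)\,\big(g\cdot(ie_{1}+e_{2})^{j}\big)\,\delta$, where $\delta$ is a fixed left-invariant $1$-form.

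\begin{theorem}[Be\u{\i}linson, Kings] \label{thm:kings}
The constants $d_{j}$ can be chosen, independently of $M$, $c$ and $p$, so that the following hold.
\begin{enumerate}
\item The class of $\Eis_{M,c}^{j}$ lies in $H^{1}(\Gamma_{1}(M),\Sym^{j}\Q^{2})$.
\item Suppose that $p^{t}\mid M$ with $t\geq1$, and that $c>1$ is prime to $6M$. Then the classes of $c^{2}\Eis_{M,1}^{j}-c^{-j}\Eis_{M,c}^{j}$ are represented by cocycles $\theta_{j}:\Gamma_{1}(M)\to\Sym^{j}\Zp^{2}$ satisfying
\[
\theta_{j}(\gamma)\equiv\theta_{0}(\gamma)\,e_{1}^{j}\pmod{p^{t}}.
\]
\end{enumerate}
\end{theorem}

These are the Betti realisations of Be\u{\i}linson's classes \cite{Bei} for the Schwartz function $\ch_{(0,c)+M\hat{\Z}^{2}}$, as described in \cite[\S 5]{LW}. Part (2) is Kings' theorem on moments (\cite[Theorem 4.7.1]{Kin}, \cite[Theorem 4.4.4]{KLZ}), combined with the formula for the moment map modulo $p^{t}$ in \cite[\S 4.5]{KLZ}. These references use symmetric tensors, which we project to $\Sym^{j}$, so that $e_{1}^{\otimes j}\mapsto e_{1}^{j}$. Their congruence of classes becomes a congruence of cocycles once $\theta_{j}$ is changed by a coboundary.

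Finally we compute the wedge product of the two forms. The pairing of $V^{\vee}$ with $V$ is invariant, and each $\iota^{*}\delta_{m}\wedge\delta$ is a constant multiple of the invariant volume form of $\cH$. So for $\Gamma\subset\Gamma_{1}(M)$ as in Lemma \ref{lem:symbol},
\begin{equation} \label{eq:wedge}
\int_{\Gamma\backslash\cH}\iota_{u}^{*}\phi\wedge\br_{j}(\Eis_{M,c}^{j})=\int_{\Gamma\backslash\GL_{2}^{+}(\R)}\varphi^{j}(\iota(g)u)\,E_{M,c}^{j}(g)\,dg.
\end{equation}
Here $dg$ is a fixed Haar measure, and $\varphi^{j}\in\Pi$ has Whittaker function $W_{\infty}^{j}\otimes W$, where $W_{\infty}^{j}$ is a linear combination of the $W_{\infty,m}$ depending only on $\zeta_{\infty}$ and $j$.

\section{$p$-adic distributions} \label{sec:dist}

Let $\sD_{h}$ be the space of distributions of growth $\mathcal{O}(\log_{p}^{h})$. These are the locally analytic distributions $\mu$ on $\Zp^{\times}$, with values in some finite extension of $\Qp$, for which there is a constant $C_{\mu}$ with
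\begin{equation} \label{eq:order}
\left|\int_{b+p^{n}\Zp}\Big(\frac{x-b}{p^{n}}\Big)^{k}d\mu\right|_{p}\leq C_{\mu}\,p^{hn}\qquad(b\in\Zp^{\times},\ n\geq1)
\end{equation}
for all $k\geq0$. In particular $\sD_{0}$ consists of the bounded measures. The same bound then holds for any power series in $(x-b)/p^{n}$ whose coefficients are integral and tend to $0$. Consequently $\sD_{h}$ is stable under multiplication by $x^{\pm1}$, and under the substitutions $x\mapsto x_{0}/x$ with $x_{0}\in\Zp^{\times}$.

\begin{theorem}[{Amice--V\'elu \cite{AV}, Vi\v{s}ik \cite{Vis}; see \cite[Th\'eor\`eme II.3.2]{Col}}] \label{thm:AV}
Let $0\leq h<a+1$ and let $L/\Qp$ be finite. If an $L$-valued linear form on the locally polynomial functions of degree $\leq a$ on $\Zp^{\times}$ satisfies \eqref{eq:order} for $0\leq k\leq a$, then it has a unique extension to an element of $\sD_{h}$.
\end{theorem}

\section{Constructing the moments} \label{sec:moments}

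\subsection{The integrals $I_{n}^{j}(b)$}

Let $n\geq1$, $t\geq n+r$ and $M=Np^{t}$. Define
\[
U_{0}=\left\{\begin{psmallmatrix}y&x\\x'&z\end{psmallmatrix}\in\GL_{2}(\hat{\Z}):x\equiv0\bmod p^{n},\ x'\equiv0\bmod M\right\}.
\]
Let $U_{1}\subset U_{0}$ be the subgroup where $z\equiv1\bmod M$, and let $\Gamma=\Gamma_{n,t}=U_{1}\cap\SL_{2}(\Z)$, a subgroup of $\Gamma_{1}(M)$. At $p$ we have
\[
u_{n,b'}^{-1}\;\iota\begin{psmallmatrix}y&x\\x'&z\end{psmallmatrix}\,u_{n,b}=\begin{pmatrix}y&p^{-n}x&p^{-n}(yb-b')\\p^{n}x'&z&bx'\\0&0&1\end{pmatrix}.
\]
Taking $b'=b$ shows that $u_{n,b}^{-1}\iota(\Gamma)u_{n,b}\subset\cU$. Taking $b'=yb$, and applying Lemma \ref{lem:test} at every $\ell\in S$, shows that
\begin{equation} \label{eq:transform}
\iota\begin{psmallmatrix}y&x\\x'&z\end{psmallmatrix}u_{n,b}W=\xi(z)\,u_{n,yb}W\qquad\text{for }\begin{psmallmatrix}y&x\\x'&z\end{psmallmatrix}\in U_{0}.
\end{equation}
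By the same lemma, $u_{n,b}W$ depends only on $b$ modulo $p^{n}$.

\begin{definition}
For $b\in(\Z/p^{n}\Z)^{\times}$ put
\[
I_{n}^{j}(b)=\int_{\Gamma\backslash\GL_{2}^{+}(\R)}\varphi^{j}(\iota(g)u_{n,b})\,E_{M,1}^{j}(g)\,dg.
\]
\end{definition}

These numbers lie in $L$, by \eqref{eq:wedge}, Theorem \ref{thm:kings}(1) and Lemma \ref{lem:symbol}.

\begin{lemma} \label{lem:level}
The integral $I_{n}^{j}(b)$ does not depend on $t$. If $c$ is prime to $N$ and $c\equiv1\bmod p^{t}$, then replacing $E_{M,1}^{j}$ by $E_{M,c}^{j}$ multiplies it by $\xi(c)$.
\end{lemma}

\begin{proof}
The map $\gamma\mapsto(0,1)\gamma$ identifies $\Gamma_{n,t+1}\backslash\Gamma_{n,t}$ with the set of vectors modulo $Mp$ that are congruent to $(0,1)$ modulo $M$. Hence $\sum_{\gamma}E_{Mp,1}^{j}(\gamma g)=E_{M,1}^{j}(g)$, which gives the first claim.

For the second, take $\gamma\in\SL_{2}(\Z)$ congruent to $\diag(c^{-1},c)$ modulo $M$. It normalises $\Gamma$, and $E_{M,c}^{j}(g)=E_{M,1}^{j}(\gamma g)$. Substitute $g\mapsto\gamma^{-1}g$, and note that by automorphy and \eqref{eq:transform},
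\[
\varphi^{j}(\iota(\gamma_{\infty}^{-1}g)u_{n,b})=\varphi^{j}(\iota(g)\iota(\gamma_{f})u_{n,b})=\xi(c)\,\varphi^{j}(\iota(g)u_{n,b}).\qedhere
\]
\end{proof}

\subsection{The growth estimate}

\begin{proposition} \label{prop:growth}
There is a constant $C'$ such that for all $n\geq1$, $b\in\Zp^{\times}$ and $0\leq k\leq a$,
\[
\left|\sum_{m=0}^{k}\binom{k}{m}(-b)^{k-m}I_{n}^{a-m}(b)\right|_{p}\leq C'p^{n(a-k)}.
\]
\end{proposition}

\begin{proof}
Since $\xi$ is ramified away from $p$, we can fix a class $c_{0}\in(\Z/N\Z)^{\times}$ on which the prime-to-$p$ part of $\xi$ takes a value $\xi_{0}\neq1$. Given $n$, $b$ and $k$, take $t\geq n+r$ so large that $p^{t}V_{\Zp}\subset u_{n,b}V_{\Zp}$. Choose $c>1$ prime to $6$ with $c\equiv c_{0}\bmod N$ and $c\equiv1\bmod p^{t}$, so that $\xi(c)=\xi_{0}$.

With $\beta_{m}$ as in Lemma \ref{lem:binomial} and $\theta_{j}$ as in Theorem \ref{thm:kings}, consider the cocycle $\theta=\sum_{m}\beta_{m}\,\br_{a-m}\circ\theta_{a-m}$ on $\Gamma$. These two results give
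\[
\theta(\gamma)\in\theta_{0}(\gamma)\sum_{m}\beta_{m}\,\br_{a-m}(e_{1}^{a-m})+p^{t}V_{\Zp}\subset u_{n,b}V_{\Zp}.
\]
So Lemma \ref{lem:symbol} applies to $\nu=\sum_{m}\beta_{m}\,\br_{a-m}(c^{2}\Eis_{M,1}^{a-m}-c^{m-a}\Eis_{M,c}^{a-m})$. By \eqref{eq:wedge} and Lemma \ref{lem:level}, it says that
\[
\Big|\sum_{m}\beta_{m}\,(c^{2}-c^{m-a}\xi_{0})\,I_{n}^{a-m}(b)\Big|_{p}\leq C.
\]
In this inequality only $c$ depends on $t$, and $c\to1$ in $\Zp$ as $t\to\infty$. The limit is the required bound, with $C'=C/|1-\xi_{0}|_{p}$.
\end{proof}

\section{The moments as Rankin--Selberg integrals} \label{sec:RS}

\subsection{The global integral}

Let $\eta$ have conductor dividing $p^{n}$, and put $\chi=\hat{\eta}\hat{\xi}^{-1}$ and $\Phi=\Phi_{\infty}^{j}\otimes\ch_{(0,1)+M\hat{\Z}^{2}}$. For $g\in\GL_{2}(\A)$ define
\begin{align*}
f(g)&=\hat{\eta}(\det g)\norm{\det g}^{s}\int_{\A^{\times}}\Phi((0,\lambda)g)\,\chi(\lambda)\norm{\lambda}^{s-s'+1}\,d^{\times}\lambda,\\
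E(g;s,s')&=\hat{\eta}(\det g)\norm{\det g}^{s}\int_{\Q^{\times}\backslash\A^{\times}}\sum_{v\in\Q^{2}}\Phi(\lambda vg)\,\chi(\lambda)\norm{\lambda}^{s-s'+1}\,d^{\times}\lambda.
\end{align*}
By Poisson summation $E$ is entire in $(s,s')$. For $\mathrm{Re}(s-s')>1$ it is the Eisenstein series of the section $f=\prod_{v}f_{v}$, which satisfies
\begin{equation} \label{eq:section}
f\left(\begin{psmallmatrix}y&x\\0&z\end{psmallmatrix}g\right)=\hat{\eta}(y)\norm{y}^{s}\,\hat{\xi}(z)\norm{z}^{s'-1}f(g).
\end{equation}
Let $\varphi=\sum_{b}\eta^{-1}(b)\,u_{n,b}\varphi^{j}$, the sum being over $(\Z/p^{n}\Z)^{\times}$. Since $\varphi$ is a cusp form,
\[
\mathcal{Z}(s,s')=\int_{\GL_{2}(\Q)\backslash\GL_{2}(\A)}\varphi(\iota(g))\,E(g;s,s')\,dg
\]
is entire.

By \eqref{eq:transform}, the function $\varphi(\iota(g))\hat{\eta}(\det g)$ is invariant under $U_{1}$ and transforms by $\chi$ under the scalars $\hat{\Z}^{\times}$. Write $\lambda=\lambda_{\infty}\lambda_{f}\in\R_{>0}\times\hat{\Z}^{\times}\cong\Q^{\times}\backslash\A^{\times}$. The substitution $g\mapsto g\lambda_{f}^{-1}$ then removes the integral over $\lambda_{f}$ and leaves a $U_{1}$-invariant integrand. As $\det U_{1}=\hat{\Z}^{\times}$, we have $\GL_{2}(\Q)\backslash\GL_{2}(\A)/U_{1}=\Gamma\backslash\GL_{2}^{+}(\R)$. Therefore
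\begin{equation} \label{eq:adelic}
\mathcal{Z}(-j,1)=\vol(U_{1})\sum_{b}\eta^{-1}(b)I_{n}^{j}(b),\qquad\vol(U_{1})=p^{-n}\prod_{\ell\in S}\frac{|M|_{\ell}^{2}}{1-\ell^{-2}}.
\end{equation}

Now let $\mathrm{Re}(s')$ and $\mathrm{Re}(s-s')$ be large, and let $\prod_{v}W_{\varphi,v}$ be the Whittaker function of $\varphi$. Insert the Whittaker expansion of $\varphi$ and the Bruhat decomposition of the Eisenstein series. Only the open cell contributes, and we obtain the absolutely convergent product
\begin{equation} \label{eq:euler}
\mathcal{Z}(s,s')=\prod_{v}Z_{v},\qquad Z_{v}=\int_{\GL_{2}(\Q_{v})}W_{\varphi,v}(w_{12}\iota(g))\,f_{v}(g)\,dg.
\end{equation}
This is the usual $\GL_{3}\times\GL_{2}$ Rankin--Selberg integral, with the Whittaker function $\int f_{v}\big(\begin{psmallmatrix}0&1\\1&x\end{psmallmatrix}g\big)\psi(x)\,dx$ of the Eisenstein series written out.

\subsection{Local zeta integrals}

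At infinity, $\Phi_{\infty}^{j}$ has parity $(-1)^{j}$ and $\chi_{\infty}(-1)=\omega_{\Pi}\eta(-1)$. So $f_{\infty}=0$ unless $(\eta,j)$ is critical. In the critical case $\eta_{\infty}$ and $\xi_{\infty}$ are determined by $j$ and $\omega_{\Pi}(-1)$. Hence $Z_{\infty}$ depends only on $\Pi_{\infty}$ and $j$, and in particular not on $p$.

\begin{theorem}[{Kasten--Schmidt \cite{KS}, Sun \cite{Sun}; see \cite[\S\S 1.4, 8]{LW}}] \label{thm:KS}
For critical $(\eta,j)$, the integral $Z_{\infty}$ continues meromorphically in $(s,s')$. It is holomorphic at $(-j,1)$, and its value $\tilde{e}_{j}$ there is non-zero.
\end{theorem}

The map $\br_{j}$ is the only $\GL_{2}$-map $\Sym^{j}\C^{2}\to V_{\C}$ up to scaling. So $\tilde{e}_{j}$ is a non-zero multiple of the number called $\tilde{e}_{\infty}(\Pi_{\infty}\times\eta_{\infty},-j)$ in \cite{LW}, and the theorem is insensitive to normalisations. We also put
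\[
A(s')=L(\Pi\times\xi,s')\prod_{\ell\in S}\varepsilon_{\ell}(s')^{-1}.
\]
This function is entire, and $A(1)\neq0$ because cuspidal $L$-functions do not vanish on $\mathrm{Re}(s')=1$ \cite{JS}.

\begin{proposition} \label{prop:values}
For every $n\geq1$ and every $\eta$ of conductor dividing $p^{n}$,
\[
\sum_{b\in(\Z/p^{n}\Z)^{\times}}\eta^{-1}(b)\,I_{n}^{j}(b)=(p\alpha_{p})^{n}A(1)\,\tilde{e}_{j}\,\cL(\eta,j).
\]
\end{proposition}

\begin{proof}
If $(\eta,j)$ is not critical then $f_{\infty}=0$ and both sides vanish. Suppose that it is critical. For $\ell\notin S$ the standard unramified computation (see \cite[\S 8]{LW}) gives $Z_{\ell}=L(\Pi_{\ell}\times\eta_{\ell},s)L(\Pi_{\ell}\times\xi_{\ell},s')$.

For $\ell\in S$ use the coordinates
\[
g=\begin{psmallmatrix}y&x\\0&z\end{psmallmatrix}\begin{psmallmatrix}1&0\\x'&1\end{psmallmatrix},\qquad dg=(1+\ell^{-1})^{-1}|y|^{-1}\,dx\,d^{\times}y\,d^{\times}z\,dx'.
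\]
As $\chi_{\ell}$ is trivial on $1+M\Z_{\ell}$, we have $f_{\ell}\begin{psmallmatrix}1&0\\x'&1\end{psmallmatrix}=|M|_{\ell}(1-\ell^{-1})^{-1}\ch_{M\Z_{\ell}}(x')$. The matrices with $x'\in M\Z_{\ell}$ fix $W_{\varphi,\ell}$ by \eqref{eq:transform}. With \eqref{eq:section} this gives
\[
Z_{\ell}=\frac{|M|_{\ell}^{2}}{1-\ell^{-2}}\int_{\Q_{\ell}^{\times}}\cK_{W_{\varphi,\ell}}(y,s')\,\eta_{\ell}(y)|y|^{s-1}\,d^{\times}y.
\]
If $\ell\neq p$, then $W_{\varphi,\ell}=W_{\ell}$ and $\eta_{\ell}$ is unramified. By Lemma \ref{lem:test} the last integral is $\varepsilon_{\ell}(s')^{-1}L(\Pi_{\ell}\times\eta_{\ell},s)$. If $\ell=p$, then by that lemma and \eqref{eq:Kq} it is $\varepsilon_{p}(s')^{-1}$ times
\[
\sum_{b}\eta^{-1}(b)\int_{\Qp^{\times}}\psi(by)\kappa_{p}(p^{n}y)\eta_{p}(y)|y|^{s-1}d^{\times}y=\alpha_{p}^{n}\left[(1-p^{-1})\int_{v_{p}(y)\geq-n}\psi(y)\,\sigma_{p}\eta_{p}(y)\,|y|^{s}\,d^{\times}y\right],
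\]
where we substituted $y\mapsto y/b$.

The bracket equals $e_{p}(\Pi_{p}\times\eta_{p},s)$. Indeed, if $\eta$ has conductor $p^{m}>1$, only $v_{p}(y)=-m$ contributes, and it gives $G(\eta^{-1})(p^{1-s}\alpha_{p})^{-m}$. If $\eta=1$, only $v_{p}(y)\geq-1$ contributes, and it gives $-\alpha_{p}^{-1}p^{s-1}+(1-p^{-1})(1-\alpha_{p}p^{-s})^{-1}$. Both agree with \eqref{eq:ep}.

Multiplying the local factors in \eqref{eq:euler}, we find
\[
\mathcal{Z}(s,s')=\vol(U_{1})\,(p\alpha_{p})^{n}A(s')\,Z_{\infty}\cdot e_{p}(\Pi_{p}\times\eta_{p},s)\,L^{(p)}(\Pi\times\eta,s).
\]
Continue this identity to $(s,s')=(-j,1)$ and compare it with \eqref{eq:adelic}.
\end{proof}

\section{The $p$-adic $L$-function} \label{sec:padicL}

\begin{proposition} \label{prop:exist}
If $h<a+1$, there is $\mu_{\tilde{\Pi}}\in\sD_{h}$ such that $\int\eta^{-1}(x)x^{-j}\,d\mu_{\tilde{\Pi}}=\tilde{e}_{j}\,\cL(\eta,j)$ for all $\eta$ and $j$.
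\end{proposition}

\begin{proof}
The functions $\eta^{-1}(x)x^{a-j}$ form a basis of the $\bar{\Q}_{p}$-valued locally polynomial functions of degree $\leq a$ on $\Zp^{\times}$. Let $\mu$ be the linear form taking the values $A(1)\tilde{e}_{j}\cL(\eta,j)$ on this basis. Proposition \ref{prop:values} and Fourier inversion on $(\Z/p^{n}\Z)^{\times}$ give
\[
\int_{b+p^{n}\Zp}x^{m}\,d\mu=(p\alpha_{p})^{-n}I_{n}^{a-m}(b)\in L(\alpha_{p})\qquad(0\leq m\leq a).
\]
By Proposition \ref{prop:growth}, for $0\leq k\leq a$,
\[
\left|\int_{b+p^{n}\Zp}\Big(\frac{x-b}{p^{n}}\Big)^{k}d\mu\right|_{p}\leq|p\alpha_{p}|_{p}^{-n}\cdot p^{nk}\cdot C'p^{n(a-k)}=C'p^{hn}.
\]
So $\mu$ extends to an element of $\sD_{h}$ by Theorem \ref{thm:AV}. Take $\mu_{\tilde{\Pi}}=A(1)^{-1}x^{a}\mu$.
\end{proof}

\begin{proposition} \label{prop:infty}
The ratio $\rho_{j}=\tilde{e}_{j}/e_{\infty}(-j)$ is independent of $j$.
\end{proposition}

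\begin{proof}
These complex numbers depend only on $\Pi_{\infty}$, so we are free to change $p$ and $\Pi_{f}$. The form $\Delta$ is ordinary at $11$, and its Hida family \cite{Hid} provides an $11$-ordinary newform of weight $a+2$ congruent to it. This newform has no complex multiplication, because the image of its residual representation contains $\SL_{2}(\mathbb{F}_{11})$ \cite{SD}. Its unitary symmetric square lift \cite{GJ} is therefore a RACAR of weight $(a,0,-a)$. After a twist by the character of conductor $4$, if necessary, the lift has the given component at infinity. Its Euler factor at $11$ has a reciprocal root equal to $11^{-a-1}$ times a unit. By Lemma \ref{lem:root} we may thus assume that $p=11$ and $h=0$.

Let $\mu_{\mathrm{LW}}$ be the measure of Theorem \ref{thm:LW}. For each fixed $j$, the bounded measures $\mu_{\tilde{\Pi}}$ and $\rho_{j}\Omega_{\Pi}^{-}\mu_{\mathrm{LW}}$ agree on all the functions $\eta^{-1}(x)x^{-j}$. These span a dense space of continuous functions, so
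\[
\mu_{\tilde{\Pi}}=\rho_{j}\,\Omega_{\Pi}^{-}\,\mu_{\mathrm{LW}}\qquad\text{for every }j.
\]
It remains to see that $\mu_{\mathrm{LW}}\neq0$. Take $\eta$ highly ramified with $(\eta,0)$ critical. Then $\cL(\eta,0)$ is a non-zero multiple of $L(\Pi\times\eta,0)$, which is non-zero by the functional equation and \cite{JS}.
\end{proof}

\begin{proof}[Proof of Theorem A]
We have $\rho_{0}\neq0$ by Theorem \ref{thm:KS}. By Propositions \ref{prop:exist} and \ref{prop:infty}, the distribution
\[
L_{p}^{-}(\tilde{\Pi})=(\rho_{0}\,\Omega_{\Pi}^{-})^{-1}\mu_{\tilde{\Pi}}\in\sD_{h}
\]
satisfies \eqref{eq:goal}. If $\mu$ is the difference of two solutions in $\sD_{h}$, then $x^{-a}\mu\in\sD_{h}$ vanishes on the locally polynomial functions of degree $\leq a$, so $\mu=0$ by Theorem \ref{thm:AV}. When $h=0$ the measure of \cite{LW} is a solution, and hence equals $L_{p}^{-}(\tilde{\Pi})$.
\end{proof}

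\section{Duality and $P_{2}$-refinements} \label{sec:duality}

The deduction of Theorem B is the same as in \cite[\S 10]{LW} and \cite[\S 10]{DR}; we include it for completeness. Let $\tilde{\Pi}$ be a $P_{2}$-refinement $\sigma_{p}\times\sigma_{p}'$ of slope $h<a+1$, with $\sigma_{p}'$ unramified. The automorphism $g\mapsto w_{13}\,{}^{t}g^{-1}w_{13}$ carries $\Pi_{p}$ to $\Pi_{p}^{\vee}$ and $P_{2}$ to $P_{1}$. So $(\sigma_{p}')^{-1}\times\sigma_{p}^{\vee}$ is a $P_{1}$-refinement $\tilde{\Pi}^{\vee}$ of $\Pi^{\vee}$. It also has slope $h$, because $\omega_{\sigma_{p}}\sigma_{p}'$ has finite order.

For critical $(\eta,j)$, let $\epsilon\in\{0,1\}$ be congruent to $j+1$ modulo $2$. With $\Gamma_{\R}(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_{\C}(s)=2(2\pi)^{-s}\Gamma(s)$, the modified Euler factors in the right half are
\[
e_{\infty}^{+}(j+1)=i^{a+j+2+\epsilon}\,\Gamma_{\C}(a+j+2)\,\frac{\Gamma_{\R}(j+1+\epsilon)}{\Gamma_{\R}(\epsilon-j)},\qquad e_{p}^{+}(\eta^{-1},s)=\gamma(\sigma_{p}\times\eta_{p}^{-1},\psi,s)^{-1}.
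\]
Replacing $\psi$ by $\psi^{-1}$ in $e_{p}^{+}$ would only multiply it by the constant $\omega_{\sigma_{p}}(-1)$.

\begin{proposition} \label{prop:plus}
There are $L_{p}^{+}(\tilde{\Pi})\in\sD_{h}$ and a period $\Omega_{\Pi}^{+}$ such that, for all critical $(\eta,j)$,
\[
\int_{\Zp^{\times}}\eta(x)x^{j+1}\,dL_{p}^{+}(\tilde{\Pi})=e_{\infty}^{+}(j+1)\,e_{p}^{+}(\eta^{-1},j+1)\,\frac{L^{(p)}(\Pi\times\eta^{-1},j+1)}{\Omega_{\Pi}^{+}}.
\]
\end{proposition}

\begin{proof}
Let $N_{0}$ be the prime-to-$p$ conductor of $\Pi$, and put $\gamma_{v}(s)=\gamma(\Pi_{v}^{\vee}\times\eta_{v},\psi^{-1},s)$. As $\eta$ is unramified away from $p$, the functional equation reads
\[
L^{(p)}(\Pi^{\vee}\times\eta,s)=\varepsilon_{0}\,\eta(N_{0})N_{0}^{-s}\,\gamma_{\infty}(s)\,\gamma_{p}(s)\,L^{(p)}(\Pi\times\eta^{-1},1-s),
\]
where $\varepsilon_{0}=\prod_{\ell\neq p}\varepsilon(\Pi_{\ell}^{\vee},\psi^{-1},0)$. For $\tilde{\Pi}^{\vee}$, the factor \eqref{eq:ep} is $\gamma((\sigma_{p}')^{-1}\eta_{p},\psi^{-1},s)^{-1}$. Multiplicativity of $\gamma$-factors therefore gives
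\[
e_{p}(\Pi_{p}^{\vee}\times\eta_{p},s)\,\gamma_{p}(s)=\gamma(\sigma_{p}^{\vee}\times\eta_{p},\psi^{-1},s)=e_{p}^{+}(\eta^{-1},1-s).
\]
The representation $\Pi_{\infty}^{\vee}\times\eta_{\infty}$ has $L$-factor $\Gamma_{\C}(s+a+1)\Gamma_{\R}(s+\epsilon)$ and $\varepsilon$-factor $i^{2a+3+\epsilon}$, so $e_{\infty}(-j)\gamma_{\infty}(-j)=e_{\infty}^{+}(j+1)$. The proposition now follows from Theorem A for $\tilde{\Pi}^{\vee}$, on setting $\Omega_{\Pi}^{+}=\Omega_{\Pi^{\vee}}^{-}$ and
\[
\int F(x)\,dL_{p}^{+}(\tilde{\Pi})=\varepsilon_{0}^{-1}\int N_{0}x\,F\big((N_{0}x)^{-1}\big)\,dL_{p}^{-}(\tilde{\Pi}^{\vee}).\qedhere
\]
\end{proof}

\end{document}
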